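# Recognizing intersection graphs of congruent convex bodies is ∃ℝ-hard for every planar shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Miltzow, Weber and Wulf conjectured that recognizing intersection graphs of congruent copies of a fixed planar convex set is ∃ℝ-complete. We prove ∃ℝ-hardness for every compact convex set with at least two points, with no assumption on its boundary. For semialgebraic convex bodies we prove ∃ℝ-completeness in every dimension $d\ge2$. Membership in ∃ℝ fails for general bodies. We also classify the semialgebraic planar bodies under translations.

## 1. Introduction

For a compact convex set $K\subset\mathbb R^d$, let $\mathrm{Rec}(K)$ be the problem of deciding whether a given graph is the intersection graph of congruent copies of $K$. Our results hold whether or not mirror images are allowed. Let $\mathrm{Rec}_T(K)$ be the same problem for translates. A *convex body* is a compact convex set with nonempty interior. *Semialgebraic* sets are defined by polynomials with integer coefficients.

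**Previous results.** $\mathrm{Rec}(K)$ is ∃ℝ-complete for disks and balls (McDiarmid and Müller [8], Kang and Müller [7]) and for segments in the plane (Hoffmann, Miltzow, Weber and Wulf [6]). Conjecture 1 of [6] asserts the same for every planar compact convex set with at least two points. To my knowledge no further case was known, not even squares, triangles or ellipses.

The authors of [6] also suggest that $\mathrm{Rec}_T(K)$ is ∃ℝ-complete exactly when $K$ has curvature. For rational polygons it lies in NP (Müller, van Leeuwen and van Leeuwen [10]). Bertschinger et al. [4] proved ∃ℝ-hardness of a related hypergraph problem for translates of "bi-curved" planar sets.

**New results.**

**Theorem 1.** *For every compact convex set $K\subset\mathbb R^2$ with at least two points, $\mathrm{Rec}(K)$ is ∃ℝ-hard.*

**Theorem 2.** *For every $d\ge2$ and every semialgebraic convex body $K\subset\mathbb R^d$, $\mathrm{Rec}(K)$ is ∃ℝ-complete.*

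**Theorem 3.** *Let $K$ be a planar convex body whose outer normals at smooth boundary points are dense in some arc of the circle. Then $\mathrm{Rec}_T(K)$ is ∃ℝ-hard. For a semialgebraic planar convex body $K$, the problem $\mathrm{Rec}_T(K)$ is in NP if $K$ is a polygon, and is ∃ℝ-complete otherwise.*

**Proposition 4.** *For all but countably many $a\ge1$, the problem $\mathrm{Rec}([0,1]\times[0,a])$ is undecidable.*

So the hardness half of the conjecture holds in full, while the membership half requires some effective description of $K$. All reductions are polynomial-time many-one reductions. Each uses a finite amount of data about $K$, which we do not claim to compute from $K$. The separate bounded-degree conjecture of [6] is not addressed here.

**Method.** The known reductions read exact lines off a realization: the segments themselves, or the bisectors of disks. Rotated copies of a general body offer no such lines. Approximate lines are not enough, because line arrangements can require doubly exponential precision.

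Our main tool is a *wedge property*. Suppose two suitably displaced copies cut a tight cluster of copies in the same way, and one further copy meets only one of the two. Then the cut is induced by an *exact* hyperplane in the space of placements. In the plane this follows from convexity alone.

Section 3 uses invariant means to force copies near prescribed positions. Section 4 gives the reduction under abstract hypotheses, which Sections 5 and 6 verify. Section 7 contains the much easier proofs of Theorem 3 and Proposition 4. Forcing approximate positions by finite graphs appears, for other groups and by other methods, in [1, 2].

## 2. Preliminaries

### The source problem

An instance of SIGNS is a set $S\subseteq\{+,-\}^n$ that contains $+^k-^{n-k}$ and its negative for every $0\le k\le n$. A *solution* consists of affine functions $\ell_1,\dots,\ell_n$ on $\mathbb R^2$ and points $p_\sigma$, for $\sigma\in S$, with $\operatorname{sign}\ell_j(p_\sigma)=\sigma_j$.

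**Lemma 5.** *SIGNS is ∃ℝ-hard. In any solution, after a linear change of coordinates, each $\ell_j$ is a positive multiple of $y-a_jx-b_j$, where $a_1,\dots,a_n$ is strictly monotone.*

*Proof.* Stretchability of simple pseudoline arrangements is ∃ℝ-hard [9, 11]. Number the pseudolines by their order at the left end, and let $S$ consist of the sign vectors of the cells. There are $1+n+\binom n2$ cells, the maximum possible for $n$ lines. So a solution is a simple line arrangement with exactly these cells, that is, a stretching (see [8]).

For $\sigma=+^k-^{n-k}$ put $v_k=p_\sigma-p_{-\sigma}$. The linear part of $\ell_j$ has sign $\sigma_j$ on $v_k$. Take $v_n$ as the upward direction. For $0<k<n$, the slope of $v_k$ strictly separates $a_1,\dots,a_k$ from $a_{k+1},\dots,a_n$. This gives monotonicity. ∎

### Contacts

Two convex bodies *overlap* if their interiors meet. They *touch* if they meet but do not overlap. Overlapping and disjointness are open conditions.

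An *element* of a body $A$ is a pair $a=(c_a,\nu_a)$, where $c_a\in\partial A$ and $\nu_a$ is an outer unit normal at $c_a$. Its *normal line* is $c_a+\mathbb R\nu_a$. Its *wrench* is the linear functional
$$\lambda_a(\xi)=\langle\nu_a,\xi(c_a)\rangle$$
on velocity fields $\xi$ of rigid motions.

If $A$ touches $B$, a *contact element* is an element $(c,\nu)$ of $A$ such that $(c,-\nu)$ is an element of $B$. The contact is *regular* if there is only one contact element. Contact elements are upper semicontinuous: when touching pairs converge, every limit of their contact elements is a contact element of the limit pair.

A function $\rho$ is *strictly differentiable* at $p_0$ if $\rho(p)-\rho(p')=D\rho(p_0)(p-p')+o(|p-p'|)$ as $p,p'\to p_0$. Its derivatives at nearby points, where they exist, then tend to $D\rho(p_0)$.

**Lemma 6.** *Let $A,B$ be in regular contact with normal $\nu$. For rigid motions $\alpha,\beta$ near the identity, put*
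$$\rho(\alpha,\beta)=\max\{s:\ \alpha A\text{ meets }\beta B+s\nu\}.$$

*(a) The function $\rho$ is Lipschitz, and $\alpha A$ meets $\beta B$ if and only if $\rho\ge0$.*

*(b) Let $\beta$ be fixed and let $\alpha$ move smoothly with velocity field $\xi$. Where the derivative of $\rho$ exists, it lies between the minimum and maximum of $\lambda_a(\xi)/\langle\nu_a,\nu\rangle$ over the contact elements $a$ of $\alpha A$ and $\beta B+\rho\nu$.*

*(c) Where $\alpha A$ and $\beta B$ are in regular contact at $a$, the function $\rho$ is strictly differentiable. In terms of the velocity fields $\xi,\eta$ of $\alpha,\beta$, its derivative is $\lambda_a(\xi-\eta)/\langle\nu_a,\nu\rangle$.*

*Proof.* The origin is a smooth boundary point of $A-B$ with normal $\nu$. So a fixed point $-s_0\nu$, with $s_0>0$, is interior to all nearby bodies $\alpha A-\beta B$. This gives the continuity of $\rho$ and the equivalence in (a).

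Take two pairs $(\alpha_i,\beta_i)$, with values $\rho_i$ and contact elements $(c_i,\nu_i)$ after the shift by $\rho_i\nu$. Write $c_1=\alpha_1p=\beta_1q+\rho_1\nu$ with $p\in A$ and $q\in B$. The separating hyperplane of the second pair gives $\langle\nu_2,\beta_2q+\rho_2\nu-\alpha_2p\rangle\ge0$, that is,
$$(\rho_2-\rho_1)\langle\nu_2,\nu\rangle\ \ge\ \langle\nu_2,\ (\alpha_2p-\alpha_1p)-(\beta_2q-\beta_1q)\rangle .$$
Exchanging the indices gives a bound in the opposite direction. Together with upper semicontinuity, these two bounds give the Lipschitz property and (c). For (b), use the displayed inequality and let the second time tend to the first from each side. ∎

## 3. Forcing approximate positions

Let $K\subset\mathbb R^d$ be any convex body, with $d\ge2$ and diameter $\Delta$. Let $\Gamma$ be the group of allowed isometries. Give the set of copies $\mathcal K=\{gK:g\in\Gamma\}$ the Hausdorff metric. Call an isometry $T$ *admissible* if $T\mathcal K=\mathcal K$.

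We use the existence of the packing density: there is $\delta_K>0$ such that a union $\Omega$ of at most two balls of radius $r$ holds a maximum of $(\delta_K+o(1))\operatorname{vol}\Omega$ non-overlapping copies, as $r\to\infty$. The same holds for disjoint copies.

Write $h_A$ for the support function of $A$ on the unit sphere. Let $z(A)\in A$ be its Steiner point, and put $k_A=h_A-\langle z(A),\cdot\rangle$. Thus $k_A$ is the $L^2$-projection of $h_A$ orthogonal to the linear functions. We assume $z(K)=0$.

**Lemma 7.** *Let $\Phi:\mathcal K\to\mathcal K$ send meeting pairs to meeting pairs, and disjoint pairs to non-overlapping pairs. For every finite $F_0\subset\mathcal K$ and $\varepsilon>0$ there are $x\in\mathbb R^d$ and an admissible $T$ such that $\operatorname{dist}(\Phi(A+x),TA)<\varepsilon$ for all $A\in F_0$.*

*Proof.* **Step 1: large scale.** A segment of length at most $k\Delta$ is covered by a chain of $k$ copies. Hence
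$$|z(\Phi A)-z(\Phi B)|\le|z(A)-z(B)|+3\Delta. \tag{1}$$
Put $f(x)=z(\Phi(K+x))$. The balls of radius $r=|x-y|/2$ about $x$ and $y$ can be packed with disjoint copies at density $\delta_K-o(1)$. The images of these copies do not overlap, and they lie in the balls of radius $r+4\Delta$ about $f(x)$ and $f(y)$. Comparing volumes gives $|f(x)-f(y)|\ge(1-o(1))|x-y|$ as $|x-y|\to\infty$.

By the Arzelà–Ascoli argument, $(f(Rx)-f(0))/R$ converges locally uniformly to a linear isometry $T_0$ along some sequence of integers $R\to\infty$. Replace $\Phi$ by $T_0^{-1}\Phi$. Its values are still congruent to $K$, though they may now be mirror images.

**Step 2: averaging.** We linearize by an invariant mean, a standard device in Banach space theory [3]. Given a bounded function on $\mathbb R^d$, average its translates by $\{0,\dots,R-1\}^d$ and take an ultralimit along our sequence of $R$. The result is $\mathbb Z^d$-periodic. Apply to it an invariant mean on the abelian group $\mathbb R^d/\mathbb Z^d$, taken as a discrete group. This defines a translation-invariant mean $M$ on all bounded functions of $x\in\mathbb R^d$.

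The map $v\mapsto M[f(x+v)-f(x)]$ is additive and locally bounded, hence linear. By telescoping, it fixes the standard basis vectors. So it is the identity.

Put $A_x=\Phi(A+x)-f(x)$. By (1), these bodies are bounded uniformly in $x$. Their support functions therefore lie in a compact set of continuous functions, so $M$ commutes with integration over the sphere. Define
$$\pi_A=M[h_{A_x}]-h_A .$$
By the previous paragraph, $\pi_A$ does not change when $A$ is translated. Its integral is zero, because congruent bodies have equal mean width.

Given $A$, $B$ and a unit vector $u$, translate $B$ so that it touches $A$ with normal $u$. Then $h_A(u)+h_B(-u)=0$. Since $A_x$ meets $B_x$, we also have
$$h_{A_x}(u)+h_{B_x}(-u)\ge0. \tag{2}$$
Thus $\pi_A(u)+\pi_B(-u)\ge0$ for all $u$. The integral is zero, so equality holds. Hence $\pi_A=\pi$ is an odd function that does not depend on $A$. Taking $A=K$ shows that $\pi$ is orthogonal to the linear functions. Therefore $M[k_{A_x}]=k_A+\pi$.

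All the functions $k_A$ and $k_{A_x}$ have the same norm, so $2\langle k_A,\pi\rangle+\|\pi\|^2\le0$. Average this over all rotations of $A$. The average of $k_A$ is constant and $\pi$ is odd, so $\pi=0$. Consequently the left side of (2) has mean zero, and
$$M\|k_{A_x}-k_A\|^2=2\|k_A\|^2-2\langle M[k_{A_x}],k_A\rangle=0 .$$

**Step 3: positions.** Take an ultrafilter on $\mathbb R^d$ containing all sets whose indicator has mean $1$, and let $\Psi(A)=\lim A_x$. Bounded nonnegative functions of mean zero have limit zero. So $\Psi(A)=A+t(A)$ is a translate of $A$, and $\Psi$ sends touching pairs to touching pairs with the same normal.

Write $A\sim B$ if $A$ and $B$ touch along a hyperplane that meets each of them in a single point. In that case $t(A)=t(B)$.

Almost every direction exposes a single point of a convex body. So for any copies $A$ and $C$, some translate $C'$ of $C$ satisfies $A\sim C'$. If $|v|=\Delta$, choose $C$ with a diameter parallel to $v$. Then
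$$A\sim C'\sim C'+v\sim A+v .$$
Vectors of length $\Delta$ generate the group $\mathbb R^d$. It follows that $t$ is constant, equal to $t(K)=0$.

Hence $A_x\to A$ along the ultrafilter for every $A$, and one $x$ serves for all of $F_0$. Finally, $T_0K=\lim T_0K_x$ lies in the closed set $\mathcal K$, so $T_0$ is admissible. Take $T=T_0(\cdot+f(x))$. ∎

Fix a finite set $\mathcal B\subset\Gamma$. A *based graph* is a graph in which each vertex is labelled by a *base* in $\mathcal B$. A realization is *$\varepsilon$-close* if each vertex is realized by some $gK$ with $g$ within $\varepsilon$ of its base.

**Lemma 8.** *For fixed $\mathcal B$ and $\varepsilon>0$ there is a polynomial-time map $G\mapsto\widehat G$ from based graphs to graphs with the following properties.*

*(a) If $G$ has arbitrarily close realizations, then $\widehat G$ is realizable.*

*(b) If $\widehat G$ is realizable, then $G$ has an $\varepsilon$-close realization.*

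*Proof.* A copy near $BK$ has the form $gK$ with $g$ near $B$. So we may identify bases with copies and use the Hausdorff metric.

Let $B\in\mathcal B$ and let $C\ne B$ be a copy. Some interior point of $B$ lies outside $C$. Hence some copy $A$ overlaps $B$, is disjoint from $C$, and touches no member of $\mathcal B$. The disjointness persists when $A$ and $C$ are perturbed. Moreover, a copy that meets a perturbation of $A$ lies in a compact part of $\mathcal K$.

By compactness we obtain a finite $F_0\subset\mathcal K$, touching no member of $\mathcal B$, and $\varepsilon'>0$ with the following property. If the members of $F_0$ are moved by less than $\varepsilon'$, then any copy that meets exactly those members which originally met $B$ is within $\varepsilon$ of $B$.

We claim that some finite $F\subset\mathcal K$ has this property: for every realization $r$ of its intersection graph, there are $x$ with $F_0+x\subseteq F$ and an admissible $T$ such that $\operatorname{dist}(r(A+x),TA)<\varepsilon'$ for all $A\in F_0$.

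Suppose not. For every finite $F\ni K$ choose a bad realization $r_F$ with $z(r_F(K))=0$. By the chains of Step 1, $r_F(A)$ stays bounded for fixed $A$ as $F$ grows. An ultralimit over growing $F$ satisfies the hypothesis of Lemma 7. The conclusion of that lemma then shows that some $r_F$ is not bad, a contradiction.

Only finitely many $x$ satisfy $F_0+x\subseteq F$. For each of them choose a nearby generic vector $v_x$, such that no member of $\mathcal B+v_x$ touches a member of $F$ or of $\mathcal B+v_{x'}$ for $x'\neq x$. Choose it close enough that each $B+v_x$ meets the same members of $F_0+x$ as $B+x$ does.

Let $\widehat G$ consist of the intersection graph of $F$ and one copy of $G$ for each $x$, with its bases translated by $v_x$. Join two vertices from different parts exactly when the corresponding members of $F$ or translated bases meet. Part (a) holds because no such pair touches. For (b), apply $T^{-1}$ to the copy of $G$ with the index $x$ supplied by the claim. ∎

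## 4. The reduction

### Rigs

From now on each base carries a *chart*: a smooth submersion from a neighbourhood of the base in $\Gamma$ to a Euclidean space, sending the base to $0$.

A *link* between two bases is a continuous function $\rho$, defined near $(0,0)$, such that nearby placements with coordinates $x,y$ meet if and only if $\rho(x,y)\ge0$. We require that $\rho(0,0)=0$ and that $\rho$ is strictly differentiable there, with both partial derivatives nonzero.

A *rig* consists of the following bases and links.

- A *centre* $B_0$, with chart space $\mathbb R^D$.
- *Anvils* $B_1,\dots,B_{D-1}$, linked to $B_0$ by functions $\rho_i$ with derivatives $\lambda_i(x)+\mu_i(y)$. The functionals $\lambda_1,\dots,\lambda_{D-1}$ are linearly independent.
- For each *main base* $B_0,\dots,B_{D-1}$, a set of *probes* $Q$, linked to it by functions $\rho_Q$. We write $\varphi_Q$ for the partial derivative on the side of the main base.

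Chart spaces of main bases have dimension at least $2$. Apart from the linked pairs just listed, no two bases touch. We require three further properties.

**(R1) Enough probes.** For each main base, with chart space $V$, there is a continuous path $\varphi(t)$ of functionals that spans $V^*$. Its values at any $\dim V-1$ distinct parameters are independent. Each $\varphi(t)$ is a limit of multiples of functionals $\varphi_Q$ of probes of this base.

**(R2) Wedge property.** For each $i$ there are $e_i\in\ker\lambda_i$, $u_i\in\ker\mu_i$ and $\tau>0$, with $\lambda_k(e_i)\ne0$ for $k\ne i$, such that the following holds. Let $s>0$ and $s'\ge s/3$. Let $w,x_1,\dots,x_m,y^+,y^-$ have norm less than $\tau$, and suppose
$$|x_k-w-se_i|\le\tau s,\qquad |y^+-y^--s'u_i|\le\tau s',\qquad \rho_i(w,y^+)\ge0>\rho_i(w,y^-).$$
Then there is an affine function $\ell$ on $\mathbb R^D$ such that, for all $k$,
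$$\rho_i(x_k,y^-)\ge0\ \Rightarrow\ \ell(x_k)>0,\qquad \rho_i(x_k,y^+)<0\ \Rightarrow\ \ell(x_k)<0 .$$

**(R3) The first anvil can move.** There are continuous paths $y(t)$ and, for each probe $Q$ of $B_1$, $z_Q(t)$, all vanishing at $t=0$. The function $\rho_1$ vanishes and is differentiable at $(0,y(t))$, and its first partial derivative $\lambda^t$ there is continuous in $t$. The function $\rho_Q$ vanishes and is differentiable at $(y(t),z_Q(t))$. Moreover:

- (a) $\lambda^t\notin\operatorname{span}(\lambda_1,\dots,\lambda_{D-1})$ for some arbitrarily small $t$.
- (b) If $t,t'$ are small and $w\in\ker\lambda^t$ is near $e_1$, then $\lambda^{t'}(w)$ has the sign of $t'-t$.
- (c) For each $Q$ there is $\epsilon_Q=\pm1$ such that $\rho_Q(y(t'),z_Q(t))$ has the sign of $\epsilon_Q(t'-t)$ for small $t,t'$.

**Theorem 9.** *If $K$ has a rig, then $\mathrm{Rec}(K)$ is ∃ℝ-hard.*

### Forcing the shape of a cluster

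A *cluster* is a set of vertices with a common main base, each assigned a *site* in the chart space $V$ of that base. Several vertices may share a site. A *probe vertex* $(Q,c)$ for the cluster has base $Q$. It is adjacent to exactly those cluster vertices whose site $p$ satisfies $\varphi_Q(p)>c$. We always choose $c$ different from the values of $\varphi_Q$ at the sites.

**Lemma 10.** *Let $P\subset V$ be finite and let $\theta>0$. For all $(\alpha,\beta)$ in some nonempty open subset of $V^2$, there are finitely many probe vertices and an $\varepsilon>0$ with the following property. Take any cluster whose set of sites is $P\cup\{\alpha,\beta\}$, together with these probe vertices. In every $\varepsilon$-close realization there is a scale $s>0$ such that*
$$|x-x'-s(p-p')|\le\theta s$$
*whenever $x,x'$ are the coordinates of vertices with sites $p,p'$.*

*Proof.* Let $m=\dim V$. Choose $t_1<\dots<t_m$ such that the $\varphi(t_k)$ are independent. Let $U$ be the open convex cone on which $(-1)^k\varphi(t_k)>0$ for all $k$.

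Let $v\in U$, and suppose that $v'$ satisfies $\varphi(t)v\cdot\varphi(t)v'\ge0$ for all $t$. Each interval $(t_k,t_{k+1})$ contains a closed interval, possibly a point, on which $\varphi(t)v=0$, and which is approached by positive values on one side and negative values on the other. The function $\varphi(t)v'$ must vanish somewhere in this interval. So $m-1$ independent functionals vanish on both $v$ and $v'$. Hence $v'$ is a nonnegative multiple of $v$.

Now fix $\theta'>0$. By (R1) and compactness of the unit sphere, there are $\kappa>0$ and finitely many probes $Q$ with $\varphi_Q(v)\neq0$ such that the inequalities
$$\operatorname{sign}(\varphi_Q(v))\,\varphi_Q(v')\ge-\kappa|v'| \tag{3}$$
force the direction of any $v'\neq0$ to be within $\theta'$ of that of $v$.

Suppose $v=p-p'$ is a difference of sites. For each of these probes, add a probe vertex with threshold between $\varphi_Q(p)$ and $\varphi_Q(p')$. It is adjacent to the vertices at exactly one of the two sites. In a sufficiently close realization, $v'=x-x'$ is therefore nonzero, and it satisfies (3) by strict differentiability. So the direction of $x-x'$ is forced to within $\theta'$.

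Choose $\alpha,\beta$ such that, for each $p\in P$, the triangle $p\alpha\beta$ is nondegenerate and $\alpha-p$, $\beta-p$, $\beta-\alpha$ all lie in $U$. This is an open condition. It holds for $\alpha=Rv_1$ and $\beta=R(v_1+v_2)$ when $v_1,v_2\in U$ are independent and $R$ is large.

Force the directions of all sides of these triangles. Fix one vertex at $\alpha$ and one at $\beta$, and put $s=|x_\beta-x_\alpha|/|\beta-\alpha|$. The side directions of a nondegenerate triangle determine it continuously, up to translation and scaling. So a small enough $\theta'$ gives the claim. ∎

### Proof of Theorem 9

**Sites.** Choose $q\in\mathbb R^D$ with $\lambda_i(q)=1$ for all $i$. In the chart space of $B_i$ choose a generic $q_i$ with $-2<\mu_i(q_i)<-1$.

The centre gets the sites $0,-e_1,\dots,-e_{D-1},q$. Anvil $i$ gets the sites $0,u_i,q_i$. Apply Lemma 10 to each of these sets, with a sufficiently small $\theta$ and with generic extra sites. Then, for a centre site $p$ and a site $p'$ of anvil $i$,
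$$\lambda_i(p)+\mu_i(p')=0\quad\text{only if}\quad p\in\{0,-e_i\}\text{ and }p'\in\{0,u_i\}. \tag{4}$$
These choices involve finitely many bases and do not depend on the input.

**Vertices.** Let $S\subseteq\{\pm\}^n$ be an instance of SIGNS. Put $N=n+D-2$ and $S^*=S\times\{\pm\}^{D-2}$. Put $i(j)=1$ for $j\le n$, and $i(j)=j-n+1$ for $n<j\le N$.

The *central cluster* has base $B_0$. It contains a vertex $x_\sigma$ at site $0$ for each $\sigma\in S^*$, and a vertex $w_j$ at site $-e_{i(j)}$ for each $j\le N$.

For $j\le N$, *cluster $j$* has base $B_{i(j)}$. It contains a vertex $y_j^-$ at site $0$ and a vertex $y_j^+$ at site $u_{i(j)}$.

Every cluster has one vertex at each of its remaining sites. Every cluster also gets its own probe vertices from Lemma 10.

**Edges.** Probe vertices are joined to their own cluster as described above. The other edges of the based graph $G$ are as follows.

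1. Consider a central vertex at site $p$ and a vertex of cluster $j$ at site $p'$, and put $i=i(j)$. They are adjacent if $\lambda_i(p)+\mu_i(p')>0$, and non-adjacent if this number is negative.
2. The cases left open by (4) are decided thus:
   - $x_\sigma$ is adjacent to both $y_j^\pm$ if $\sigma_j=+$, and to neither otherwise;
   - $w_j$ is adjacent to $y_j^+$ but not to $y_j^-$;
   - for distinct $j,k\le n$, the vertex $w_j$ is adjacent to both $y_k^\pm$ if $j>k$, and to neither otherwise.
3. Let $j,k\le n$ be distinct. A probe vertex of cluster $j$ with base $Q$ is adjacent to all of cluster $k$ if $\epsilon_Q(k-j)>0$, and to none of it otherwise.
4. Any other two vertices are adjacent exactly when their bases meet. These bases do not touch.

The graph $G$ is computable in polynomial time. By Lemma 8, it remains to prove the following two statements, for some $\varepsilon$ independent of $S$.

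**An $\varepsilon$-close realization gives a solution.** Denote the coordinates of a vertex by its name. Let $s$ and $s_j$ be the scales of the central cluster and of cluster $j$. Put $i=i(j)$.

Let $x$ be the central vertex at $q$, and let $y$ be the vertex of cluster $j$ at $q_i$. These two are non-adjacent, whereas $w_j$ and $y_j^+$ are adjacent. By strict differentiability and Lemma 10,
$$0>\rho_i(x,y)-\rho_i(w_j,y_j^+)=s+\mu_i(q_i)s_j+o(s+s_j),$$
where the error is uniform as $\theta,\varepsilon\to0$. Since $\mu_i(q_i)>-2$, we get $s_j\ge s/3$.

So (R2) applies to $w_j$, the $x_\sigma$, and $y_j^\pm$. It gives affine functions $\ell_1,\dots,\ell_N$ on $\mathbb R^D$ with $\operatorname{sign}\ell_j(x_\sigma)=\sigma_j$ for all $\sigma\in S^*$.

If $D>2$, pair up the sign vectors that differ only in their last entry. The segment joining the two points of a pair crosses the hyperplane $\ell_N=0$, and all other signs are constant along it. Restricting to this hyperplane removes one dimension and one sign. After $D-2$ such steps we have a solution of $S$ in a plane.

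**A solution gives arbitrarily close realizations.** On the plane $\Pi=\bigcap_{i\ge2}\ker\lambda_i$, choose linear coordinates $(X,Y)$ with $\lambda_1=Y$. For small $t$, the restriction of $\lambda^t$ to $\Pi$ is a positive multiple of $Y-g(t)X$. The function $g$ is continuous, and by (R3a) it is nonconstant in every neighbourhood of $0$.

Choose small $t'<t''$ with $g(t')\ne g(t'')$. A linear map of the plane can apply any invertible affine map to the slopes in Lemma 5. So we may assume that the slopes run monotonically from near $g(t')$ towards $g(t'')$, staying strictly between these values. By the intermediate value theorem they equal $g(t_1),\dots,g(t_n)$ for some $t'<t_1<\dots<t_n<t''$.

For $j\le n$, move the reference position of cluster $j$ to $y(t_j)$, and those of its probe vertices to $z_Q(t_j)$. All other reference positions remain $0$. Let $\Lambda_j(x)+M_j(y)$ be the derivative of the link between the centre and cluster $j$ at the reference positions. It is as close as we like to $\lambda_{i(j)}(x)+\mu_{i(j)}(y)$.

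Push the points of the solution slightly off $\Pi$, in all $2^{D-2}$ sign patterns of $\lambda_2,\dots,\lambda_{D-1}$. This gives vectors $\dot x_\sigma$ and numbers $\kappa_j$, with $\kappa_j=0$ for $j>n$, such that
$$\operatorname{sign}(\Lambda_j(\dot x_\sigma)-\kappa_j)=\sigma_j\qquad(\sigma\in S^*,\ j\le N).$$
By scaling, we may make all $\dot x_\sigma$ and $\kappa_j$ arbitrarily small.

Choose $\dot w_j\in\ker\Lambda_j$ near $-e_{i(j)}$. For distinct $j,k\le n$, the number $\Lambda_k(\dot w_j)$ has the sign of $j-k$, by (R3b). Once the $\kappa$'s are small enough, a slight correction gives $\Lambda_j(\dot w_j)=\kappa_j$, while $\Lambda_k(\dot w_j)-\kappa_k$ has the sign of $j-k$.

Choose $\dot y_j^\pm$ near their sites with $M_j(\dot y_j^\pm)=-\kappa_j\pm\eta$, where $\eta>0$ is sufficiently small. For every other cluster vertex $v$, let $\dot v$ be its site. For a probe vertex $v=(Q,c)$, choose $\dot v$ such that the partial derivative of $\rho_Q$ at the origin, on the probe's side, takes the value $-c$ on $\dot v$.

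Place each vertex $v$ at its reference position plus $s\dot v$, and let $s\to0^+$. For rules 1 and 2, and for each probe vertex against its own cluster, the derivative of the link in $s$ is nonzero and has the required sign. Rule 3 holds by (R3c) and continuity. Rule 4 holds because the bases do not touch. This realizes $G$ arbitrarily close to the bases. ∎

## 5. Every planar convex body has a rig

Segments are covered by [6], and disks by [7, 8] or by Section 6. So let $K$ be a planar convex body other than a disk. We construct a rig for $K$, which proves Theorem 1.

### Charts

Identify $\mathbb R^2$ with $\mathbb C$. The velocity fields $\xi(p)=b+i\omega p$, with $b\in\mathbb C$ and $\omega\in\mathbb R$, form a space of dimension $D=3$. A nonzero field is a rotation about a *pole*, which lies at infinity for a translation. We have $\lambda_a(\xi)=0$ exactly when the normal line of $a$ passes through the pole.

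Define a rigid motion $g_\xi$ by
$$g_\xi(p)=p'\iff p'-p=\xi\big(\tfrac{p+p'}2\big).$$
This is the Cayley transform, an affine chart of the kinematic mapping of Blaschke and Grünwald (see [5]). The rotation angle of $g_\xi$ is $2\arctan(\omega/2)$. At each base $B$ we use the chart $g_\xi B\mapsto\xi$. Links are given by Lemma 6.

We need one property of this chart. Let $w,x$ be fields such that $x-w=b+i\omega(\cdot)$ with $\omega>0$. All fields on the segment from $w$ to $x$ agree at the point $m=ib/\omega$. Hence the corresponding motions all agree at the point $z(x)=m-w(m)/2$. We conclude:

**(C)** Along this segment, the body $g_\xi K$ rotates counterclockwise about the fixed point $g_w(z(x))$. For fixed $w$, the product $\omega\,z(x)$ is an affine function of $x$.

### Choosing the bases

The elements of $K$ form a topological circle. In an arc without opposite normals, distinct elements have distinct normal lines, and hence independent wrenches. All but countably many elements have a smooth point or a normal that exposes a single point. At such an element $K$ has a regular contact with some copy: use an exposed point of that copy in the first case, and a smooth point in the second.

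Call an open arc of elements *round* if its wrenches span only two dimensions. Equivalently, its normal lines pass through a common projective point, its *focus*. Overlapping round arcs have the same focus. If round arcs covered the whole circle, then all normal lines would pass through one finite point, and $K$ would be a disk. So there is an element $a^*$ such that the wrenches of every arc around $a^*$ span three dimensions.

Take $B_0$ to be the identity. Choose an open arc $I$ of elements of $K$ as follows.

- If $K$ has a corner, let $I$ be the interior of the arc of elements at that corner.
- Otherwise, if $K$ has an edge (a segment in its boundary), let $I$ consist of the elements at interior points of that edge.
- Otherwise, let $I$ be a round arc if one exists, and any short arc if not.

So $I$ is either round or contains no round arc. Whether a contact at an element of $I$ is regular depends only on the element of the other body. In the first case its point must be smooth. In the second case its normal must expose a single point. In the third case every contact is regular.

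**The first anvil.** Let $m$ be a unit vector perpendicular to the normal line of $a^*$, pointing to a side that contains interior points of $K$. Consider the elements $(c,\nu)$ with $c$ strictly on this side and $\langle\nu,m\rangle>0$. They include elements with smooth points, and elements whose normals expose single points. Use one of them to place $B_1K$ in regular contact with $K$ at some $a_1=(c_1,\nu_1)\in I$.

By this choice, the normal line of the element $B_1a^*$ misses the closed projective ray
$$\mathcal R=\{c_1-r\nu_1:0\le r\le\infty\}.$$
Fix a short arc $I^*$ around $a^*$ such that the same is true for every element in the closure of $B_1I^*$.

**The second anvil.** Place $B_2K$ in regular contact with $K$ at an element $a_2$ whose normal line differs from that of $a_1$. If $I$ is round, require also that this line misses the focus of $I$. Since $K$ is not a disk, these conditions hold on a nonempty open set of elements.

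**The probes.** For $i=0,1,2$, take countably many copies in regular contact with $B_iK$, at a dense set of elements of $B_iI^*$. The wrenches along this arc give (R1).

**General position.** The linked pairs form a countable tree rooted at $B_0$. We perturb it so that no other pair touches. Whenever a body is moved, its descendants move with it. By upper semicontinuity, we can keep each perturbation so small that the open conditions above persist and the elements of the probes remain dense.

First turn each non-root body slightly, and translate it back into contact with its parent. A body has only countably many edges, so we can arrange that no two different bodies have parallel edges.

Next let each non-root body $B$ slide, by translation, while touching its parent $A$. Its translation vector ranges over a short closed arc of $\partial(A-B)$. The contact is regular except at the countably many corners of this curve. The product of all these arcs is a compact metrizable space. By Baire's theorem, it suffices to show that two unlinked bodies $Y,Z$ cannot touch throughout an open set of sliding parameters.

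Suppose they do. Take three consecutive bodies $A,B,C$ on the tree path from $Y$ to $Z$, and vary only the two corresponding parameters. Up to signs and a translation, the Minkowski sum of an arc of $\partial(A-B)$ and an arc of $\partial(B-C)$ then lies in the curve $\partial(Y-Z)$. Such a sum has interior points unless the two arcs are parallel segments. So all three curves contain parallel segments.

A segment in the boundary of a difference of two bodies is parallel to an edge of one of them. Only one of our bodies has an edge in this direction. That body must belong to each of $\{A,B\}$, $\{B,C\}$ and $\{Y,Z\}$, which is impossible.

### The wedge property

Fix an anvil $L=B_iK$ with link $\rho$. The charts commute with Euclidean changes of coordinates, so we may assume that the contact point is the origin and the normal $\nu$ points up.

Let $e_i$ be the unit counterclockwise rotation field about a point $z_0$ of the positive vertical axis. Choose $z_0$ off the normal line of the other anvil's contact. Let $u_i$ be the clockwise rotation field of speed $C$ about the point $-\nu$, where $C$ is a large constant. Both poles lie on the normal line of the contact, so the linear conditions in (R2) hold.

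Order the elements of $K$ near $a_i$ from left to right. Write $(X(a),Y(a))$ for the point of $a$, and $\vartheta(a)$ for the clockwise *tilt* of its normal from the vertical. Both $X$ and $\vartheta$ are nondecreasing. Near $a_i$ we have $|\Delta Y|\le o(1)|\Delta X|$.

The normal line of $a$ reaches height $H$ at abscissa $X(a)+(H-Y(a))\tan\vartheta(a)$. Between elements $a<a'$ this abscissa changes by
$$\Delta X+(H-Y(a'))\,\Delta\tan\vartheta-\Delta Y\tan\vartheta(a).$$
This is positive when $H$ is near the height of $z_0$ and $a,a'$ are near $a_i$. Also, on a counterclockwise rotation field about a point $z$, the wrench $\lambda_a$ is positive exactly when $z$ is left of the normal line of $a$. Therefore:

**(M)** Let $\xi$ be a counterclockwise rotation field with pole near $z_0$, and let $a<a'$ be near $a_i$. If $\lambda_a(\xi)\ge0$, then $\lambda_{a'}(\xi)>0$.

Now take data as in (R2), with $\tau$ small in terms of $C$. Let $W$ be the convex hull of $w,x_1,\dots,x_m$. For $x\in W$, the body
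$$L^\pm(x)=g_x^{-1}\big(g_{y^\pm}L+\rho(x,y^\pm)\nu\big)$$
touches $K$. Let $E^\pm$ be the set of all contact elements of $K$ with the bodies $L^\pm(x)$, for $x\in W$. All these elements are near $a_i$.

**Claim.** *Every element of $E^-$ precedes every element of $E^+$.*

*Proof.* Let $a^-$ come from $L^-(x)$ and $a^+$ from $L^+(x')$. Let $\gamma$ be the rigid motion from $L^-(x)$ to $L^+(x')$ given by the formulas above. Its chart coordinate is
$$(y^+-y^-)-(x'-x)+\big(\rho(x',y^+)-\rho(x,y^-)\big)\nu+o(s')$$
as $\tau\to0$. We have $|x'-x|=O(s')$. Since $\mu_i(u_i)=0$, strict differentiability shows that the difference of the two values of $\rho$ is also $O(s')$. The implied constants do not depend on $C$.

So the coordinate of $\gamma$ is $s'(u_i+O(1))$. For large $C$, the motion $\gamma$ therefore turns clockwise and moves every point near the origin to the right.

Suppose $a^+\le a^-$. Then $\gamma^{-1}a^+$ has strictly smaller abscissa and strictly smaller tilt than $a^-$. But each of these two pairs consists of a point on the lower boundary of $L^-(x)$ and an inner normal there. Along the lower boundary of a convex body, the tilt of the inner normal is nonincreasing from left to right. This is a contradiction. ∎

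Choose an element $a$ with $E^-\le a\le E^+$. With the notation of (C), define
$$\ell(x)=\omega\,\big\langle\nu_a,\ i\,(c_a-z(x))\big\rangle .$$
This is the value of $\lambda_a$ on the rotation field of speed $\omega$ about $z(x)$. By (C), it extends to an affine function of $x$. For each $x_k$ we have $\omega>0$, and $z(x_k)$ is near $z_0$.

Move $x$ along the segment from $w$ to $x_k$. In the frame of the moving body, the velocity field is always a counterclockwise rotation about $z(x_k)$.

If $\ell(x_k)\ge0$, then by (M) every wrench from $E^+$ is nonnegative on this field. By Lemma 6(a,b), $\rho(\cdot,y^+)$ is nondecreasing along the segment. So $\rho(x_k,y^+)\ge0$.

If $\ell(x_k)\le0$, then by (M) every wrench from $E^-$ is nonpositive on this field. So $\rho(\cdot,y^-)$ is nonincreasing, and $\rho(x_k,y^-)<0$.

These two statements are the contrapositives of the implications in (R2).

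### Moving the first anvil

Use the coordinates above for $i=1$. Parametrize $I$ from left to right by $a(t)$, with $a(0)=a_1$. Let $g_{y(t)}$ be the rigid motion taking $a_1$ to $a(t)$, and put $z_Q(t)=y(t)$. Thus the anvil and its probes move together.

By the choice of $I$, all the contacts involved remain regular. Lemma 6(c) gives the required differentiability, with $\lambda^t=\lambda_{a(t)}/\langle\nu_{a(t)},\nu_1\rangle$.

If (R3a) failed, then $I$ would contain a round arc whose focus lies on the normal line of $a_2$. The choices of $I$ and $a_2$ exclude this. Property (R3b) follows from (M).

For (R3c), note that a motion near the identity is smoothly parametrized by the image of $c_1$ and the rotation angle. Along our path, the abscissa and the tilt are nondecreasing, and the change in height is negligible compared with the change in abscissa. Let $t<t'$ tend to $0$. Then the direction of $y(t')-y(t)$ approaches the closed cone generated by translation to the right and clockwise rotation about $c_1$.

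The nonzero fields in this cone have their poles on $\mathcal R$. The normal line at the contact of $B_1K$ with any of its probes $Q$ misses $\mathcal R$. So $\varphi_Q$ has a constant nonzero sign $\epsilon_Q$ on these fields. By strict differentiability,
$$\rho_Q(y(t'),y(t))=\varphi_Q(y(t')-y(t))+o(|y(t')-y(t)|),$$
which gives (R3c). This completes the rig and proves Theorem 1. ∎

## 6. Semialgebraic bodies in every dimension

We prove Theorem 2. The pairs $(g,g')$ for which $gK$ meets $g'K$ form a fixed semialgebraic set. By quantifier elimination it has a fixed quantifier-free description. This gives membership in ∃ℝ. It remains to construct a rig.

### An analytic contact

Let $\Sigma$ be the set of orientation-preserving $g$ such that $gK$ touches $K$. It is a semialgebraic topological hypersurface in $\Gamma$.

A point $g\in\Sigma$ together with one of its contact elements is specified by two elements of $K$ and a rotation about the common normal. These pairs therefore form a semialgebraic set of dimension
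$$2(d-1)+\dim SO(d-1)=\dim\Gamma-1=\dim\Sigma .$$
So on a dense open subset of $\Sigma$ there are only finitely many contact elements. The contact elements of a touching pair form a connected set, so these contacts are regular. The same count shows that the $g$ with a prescribed contact element form a set of dimension less than $\dim\Sigma$.

Near a regular contact with normal $\nu$, let $r(g)=\max\{s:K\text{ meets }gK+s\nu\}$. This function is semialgebraic, hence analytic on a dense open set. That set is locally invariant under translation along $\nu$, so it meets $\Sigma$ densely.

We thus obtain an analytic link $\rho(g,g')=r(g^{-1}g')$ on a product $\mathcal X\times\mathcal Y$ of small open subsets of $\Gamma$, in which all contacts are regular. We take these sets so small that any two placements in $\mathcal X$ overlap, and likewise in $\mathcal Y$. Write
$$Z_x=\{y:\rho(x,y)=0\},\qquad Z^y=\{x:\rho(x,y)=0\}.$$

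By Lemma 6(c), on the zero set $\partial_x\rho$ is a multiple of the contact wrench. A wrench up to scale determines the normal line, and hence at most two elements. By the dimension count above, the functionals $\partial_x\rho(x,y)$ are not all proportional on any nonempty open subset of $Z_x$.

### Discarding irrelevant coordinates

By the implicit function theorem, we can write the condition $\rho\ge0$ as $y_0\le F(x,\bar y)$. Here $y=(y_0,\bar y)$, and $F$ is analytic on a product of boxes.

Choose $\bar y_1,\dots,\bar y_D$, with $D$ as large as possible, such that the map $\pi(x)=(F(x,\bar y_k))_{k\le D}$ has rank $D$ at some point. Restrict to a neighbourhood of that point. By maximality, the differential of every $F(\cdot,\bar y)$ lies in the span of the components of $D\pi$. So $F$ depends on $x$ only through $\pi(x)$.

Use $\pi$ as the chart on $\mathcal X$. In this chart the functionals $\partial_xF(x,\bar y)$ span the dual space, since they include the coordinate functionals. By analyticity, they still span when $\bar y$ is restricted to any nonempty open set.

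Now do the same on the side of $\mathcal Y$. In the reduced coordinates we have an analytic link $\rho$ with the following properties.

- (i) The functionals $\partial_x\rho(x,y)$ span the dual space as $y$ ranges over any nonempty open subset of $Z_x$. The symmetric statement also holds.
- (ii) For $y\ne y'$, the set $Z^y\cap Z^{y'}$ is nowhere dense in $Z^y$.

Property (ii) holds because $Z^y$ is the graph of an analytic function whose values at finitely many fixed points are the coordinates of $y$.

The non-proportionality shown above gives $D\ge2$. It also shows that $Z_x$ is not discrete, so the other chart space has dimension at least $2$ as well.

### The bases

We choose the bases as points of the reduced spaces, lift them arbitrarily to $\Gamma$, and use translates of these coordinates as charts.

Fix a centre $x_0$ with $Z_{x_0}\ne\emptyset$. By (i), there is an analytic path $y(t)$ in $Z_{x_0}$ along which $\lambda(t)=\partial_x\rho(x_0,y(t))$ spans the dual space. To obtain it, join $D$ suitable points by a path in a coordinate patch and approximate by polynomials.

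The Wronskian of $\lambda$ is then not identically zero. Restrict to a short interval around a point where it is nonzero. On this interval, the values of $\lambda$ at any $D$ distinct parameters are independent, and so are $\lambda(t)$ and $\lambda'(t)$.

As anvils take $y(t_1),\dots,y(t_{D-1})$, for distinct parameters $t_i$ in this interval. As probes of the centre, take a countable dense subset of $Z_{x_0}$ that avoids the anvils.

As probes of the anvil $y(t_i)$, take a countable dense set of points $x\in Z^{y(t_i)}$ that satisfy two conditions. First, $x\notin Z^y$ for every other chosen base $y\in\mathcal Y$. Second,
$$\partial_y\rho(x,y(t_i))\,y'(t_i)\ne0. \tag{5}$$
Such a set exists by (i), (ii) and Baire's theorem. Now no unlinked bases touch.

### The three properties

The path $\lambda$ gives (R1) for the centre. The same construction inside $Z^{y(t_i)}$ gives (R1) for each anvil.

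For (R2), choose a generic $e_i\in\ker\lambda(t_i)$ with $\lambda'(t_i)e_i>0$. Put $u_i=Cy'(t_i)$ with $C$ large. Given data as in (R2), let $\Lambda=\partial_x\rho(w,(y^++y^-)/2)$. If $\tau$ is small in terms of $C$, then for $x$ on the segment from $w$ to $x_k$, Taylor's formula gives
$$\partial_x\rho(x,y^\pm)=\Lambda\pm\tfrac12Cs'\lambda'(t_i)+O(s').$$
The implied constant does not depend on $C$. For large $C$, integrating along the segment yields
$$\rho(x_k,y^-)-\rho(w,y^-)\ \le\ \Lambda(x_k-w)\ \le\ \rho(x_k,y^+)-\rho(w,y^+).$$
So $\ell(x)=\Lambda(x-w)$ has the required properties.

For (R3), use the path $y(t)$, recentred at $t_1$. The implicit function theorem gives the paths $z_Q$. Part (a) holds because any $D$ values of $\lambda$ are independent. Part (b) holds because $\lambda'(t_1)e_1>0$. Part (c) follows from (5). Theorem 9 now gives hardness, and Theorem 2 is proved. ∎

## 7. Translates and undecidability

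**Proof of Theorem 3.** We adapt the approach of [4, 8]. Put $Z=K-K$, so that $K+p$ meets $K+p'$ exactly when $p-p'\in Z$.

Given an instance $S$ of SIGNS, form three cliques $\{x_\sigma:\sigma\in S\}$, $\{y_j^+:j\le n\}$ and $\{y_j^-:j\le n\}$. Join $x_\sigma$ to $y_j^{\sigma_j}$ for all $\sigma$ and $j$, and add no other edges.

Suppose $S$ has a solution. Inside the given arc, choose a direction that exposes a single point $v$ of $Z$. If $u$ is the normal at a smooth point of $K$, then $Z$ has a smooth boundary point $v_u$ with normal $u$. When $u$ is near the chosen direction, $v_u$ is near $v$.

By Lemma 5, after a linear map and a small perturbation we may assume $\ell_j(p)=\langle u_j,p-q_j\rangle$, where all $u_j$ are normals of this kind near the chosen direction. Place $x_\sigma$ at $\varepsilon p_\sigma$, and $y_j^\pm$ at $\varepsilon q_j\pm v_{u_j}$. The three cliques lie near $0$, $v$ and $-v$, and $2v\notin Z$. Since $\pm v_{u_j}$ are smooth points of $Z$, all remaining adjacencies are correct for small $\varepsilon$.

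Conversely, take a realization and fix $j$. Put $C^\pm=Z+y_j^\pm$. The points $x_\sigma$ with $\sigma_j=+$ lie in $C^+\setminus C^-$, and the others lie in $C^-\setminus C^+$. We show that the convex hulls of these two finite sets are disjoint. This is the property called difference-separability in [4].

Assume that $C^-$ is $C^+$ shifted horizontally to the right. A point of $C^+\setminus C^-$ is strictly left of all points of $C^-$ at its height, and symmetrically for $C^-\setminus C^+$. By convexity, no point of either finite set lies in the hull of the other. So if the hulls meet, a segment spanned by the first set meets a segment spanned by the second.

By the observation on heights, neither segment is horizontal. At the highest height common to both segments, one of them has an endpoint, so there the first is strictly left of the second. The same holds at the lowest common height. Hence the segments are disjoint, a contradiction. Separating lines for $j=1,\dots,n$ now give a solution of $S$.

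A semialgebraic body that is not a polygon has a smooth boundary arc that is not straight. So the hardness result applies to it, and membership in ∃ℝ follows as in Section 6.

For a semialgebraic polygon we argue as in [10]. For each non-edge, guess a violated side of $Z$. What remains is a system of linear inequalities over a fixed real number field. If it is feasible, it has a solution of polynomial size in that field, and this solution can be checked in polynomial time. So the problem is in NP. ∎

**Proof of Proposition 4.** For a planar convex body $K$ of diameter $\Delta$, consider all intersection graphs of copies of $K$. Let $\alpha_k$ be the largest size of an independent set lying within graph distance $k$ of one vertex, in any of these graphs.

Such a set is a packing inside a disk of radius $(k+2)\Delta$. Conversely, every disjoint family inside a disk of radius $(k-1)\Delta$ can be joined to a copy at the centre by chains of at most $k-1$ copies. Hence $\alpha_k/k^2\to\pi\delta_K\Delta^2$.

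Rectangles tile the plane, so for the $1\times a$ rectangle this limit is $\pi(a+1/a)$. Distinct values $a\ge1$ therefore give distinct graph classes. Only countably many classes are decidable. ∎
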